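\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\jc}{\mathcal J}
\newcommand{\sS}{\mathsf S}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\grdim}{grdim}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}

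\begin{document}

\title{Lusztig's piecewise-linear maps and Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie algebra, we determine the first extension space from a simple module to a Verma module in the principal block of category $\cO$, together with its grading. The answer is uniform. It is one coordinate of the image of a unit vector under a graded form of Lusztig's piecewise-linear map between two reduced words. The proof identifies the Verma submodules of the dominant Verma module, as seen by the penultimate Kazhdan--Lusztig cell, with explicit submodules of a preprojective algebra. This also describes the socle of the cokernel of every inclusion of Verma modules, and decides which intersections of Verma modules are Verma modules. We extend the formula to singular blocks and settle two conjectures of Ko, Mazorchuk and Mr{\dj}en on socles: the one in type $B$ holds and the one in type $E$ fails.
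\end{abstract}

\maketitle

\section{Introduction}

Fix a simple complex Lie algebra $\mathfrak g$ and a triangular decomposition of it. Let $(W,S)$ be the Weyl group, $\leq$ its Bruhat order, $w_0$ its longest element and $h$ its Coxeter number. For $w\in W$, the principal block $\cO_0$ of the BGG category $\cO$ contains the Verma module $\Delta_w$ of highest weight $w\cdot 0$, its simple top $L_w$ and its projective cover $P_w$. Each $\Delta_w$ is isomorphic to a unique submodule of $\Delta_e$, and $\Delta_w\subseteq\Delta_u$ holds exactly when $w\geq u$.

The Kazhdan--Lusztig theorem computes the spaces $\Ext^i(\Delta_w,L_x)$. Much less is known about extensions in the opposite direction. The dimension of $\Ext^1(L_{w_0},\Delta_w)$ is the number of simple reflections that occur in $w_0w$, see \cite[Theorem~32]{Ma} and \cite[Theorem~F]{KMM2}. For $x\neq w_0$, we have
\begin{equation}\label{eq:extsoc}
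\Ext^1(L_x,\Delta_w)\cong\Hom(L_x,\Delta_e/\Delta_w).
\end{equation}

\begin{question}
What is $\Ext^1(L_x,\Delta_w)$? Equivalently, what is the socle of $\Delta_e/\Delta_w$?
\end{question}

Ko, Mazorchuk and Mr{\dj}en \cite{KMM1} answered this in type $A$, where the socle is given by the essential set of the permutation $w$. They took up the other types in \cite{KMM2}. There they proved upper bounds and found the socle for most join-irreducible $w$, type by type, with a computer in the exceptional cases. They also showed that the type $A$ recipe for passing from join-irreducible elements to arbitrary ones fails in types $B$ and $F$. The general case was left open. We answer the question for all $\mathfrak g$, $x$ and $w$ by a single rule.

Let $\jc$ be the set of all $uw_0$, where $u\neq e$ has only one reduced word. This is the \emph{penultimate} two-sided Kazhdan--Lusztig cell. By \cite{KMM2}, the space \eqref{eq:extsoc} vanishes unless $x\in\jc$. Each $x\in\jc$ has exactly one left ascent and exactly one right ascent. We call the right ascent the \emph{colour} $\col(x)$.

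For $s\in S$, let $\Gamma_s$ be the graph on the set of $x\in\jc$ with left ascent $s$, in which $x$ is joined to $y$ if $x\inv y\in S$. This graph is always a simply laced Dynkin diagram. If $\mathfrak g$ is simply laced, then the colouring identifies it with the diagram of $\mathfrak g$. The vertex $sw_0$ has colour $s^*=w_0sw_0$. To \emph{unfold} a word in $S$, replace each letter $r$ by the list of all vertices of colour $r$, in any order. A reduced word for $w_0$ unfolds to a reduced word for the longest element in the Weyl group of $\Gamma_s$.

We label the letters of such words by Laurent polynomials in $v$ with non-negative integer coefficients, and compare labels coefficientwise. There are two \emph{moves} on labelled words.
\begin{enumerate}[(M1)]
\item If consecutive letters $i,j$ are not joined in $\Gamma_s$, swap them together with their labels.
\item If $i,j$ are joined, replace consecutive letters $i,j,i$ with labels $(a,b,c)$ by $j,i,j$ with labels
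\[
\big(b,\ c,\ b+v(a-c)\big)\ \text{ if } a\geq c,\qquad
\big(b+v\inv(c-a),\ a,\ b\big)\ \text{ if } a\leq c.
\]
\end{enumerate}

Suppose that $sw<w$. Choose a reduced word for $w_0$ which begins with a reduced word for $w\inv w_0$, followed by $s^*$, and unfold it. Put the label $v^{\ell(w_0)-1}$ on the letter $sw_0$ in the list that replaces this $s^*$, and put $0$ on all other letters. We call the result an \emph{initial word} for $(s,w)$.

In our main theorem, $\Delta_w$ carries its grading as a submodule of $\Delta_e$.

\begin{thmx}\label{thmA}
Let $w\in W$, and let $x\in\jc$ have left ascent $s$. If $sw>w$, then $\Ext^1(L_x,\Delta_w)=0$. If $sw<w$, take an initial word for $(s,w)$ and apply any sequence of moves that leads to a word beginning with $x$. At each move $\mathrm{(M2)}$ one of the two inequalities holds, and the first label of the resulting word is
\[
\grdim\Ext^1(L_x,\Delta_w)=\sum_k\,[\soc\Delta_e/\Delta_w:L_x\langle -k\rangle]\,v^k .
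\]
\end{thmx}

For example, take $w=s_2s_1s_3s_2$ and $s=s_2$ in type $A_3$. Omitting zero labels, we compute
\[
1\,3\,\underset{v^5}{2}\,3\,1\,2\ \to\
1\,\underset{v^5}{2}\,3\,\underset{v^5}{2}\,1\,2\ \to\
1\,\underset{v^5}{2}\,3\,1\,2\,\underset{v^6}{1}\ \to\
1\,\underset{v^5}{2}\,1\,3\,2\,\underset{v^6}{1}\ \to\
\underset{v^5}{2}\,1\,\underset{v^5}{2}\,3\,2\,\underset{v^6}{1},
\]
so the vertex $x$ of colour $s_2$ contributes $L_x\langle-5\rangle$ to the socle.

At $v=1$, the moves are those by which Lusztig \cite{Lu2} passes between the parametrizations of the canonical basis attached to different reduced words. Thus $\dim\Ext^1(L_x,\Delta_w)$ is a Lusztig coordinate of the canonical basis element that corresponds to a single root vector.

Theorem~\ref{thmA} rests on a description of the Verma modules themselves. Fix $s\in S$ and put
\[
V_w=\bigoplus_{x\in\Gamma_s}\Hom(P_x,\Delta_w)\ \subseteq\ V_e .
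\]
Let $\Pi$ be the preprojective algebra of $\Gamma_s$, with vertex idempotents $1_x$. Let $d$ be the Duflo element in the right cell $\Gamma_s$. A path through the vertices $x_0,\dots,x_m$ has the \emph{colour word} $\col(x_0)\cdots\col(x_m)$.

\begin{thmx}\label{thmB}
\leavevmode
\begin{enumerate}[(a)]
\item\label{Ba} The space $V_e$ is a graded $\Pi$-module. It is isomorphic to $\Pi 1_d$ with top in degree $\ell(w_0)-h+1$.
\item\label{Bb} Fix a reduced word for $w$. The submodule $V_w$ is spanned by the paths from $d$ whose colour word is not a subword of this word.
\item\label{Bc} Let $u\leq w$, and let $x\in\Gamma_s$ have colour $t$. If $sw<w$ and $wt<w$, then
\[
\Hom(L_x,\Delta_u/\Delta_w)\cong 1_x\big((V_u\cap V_{sw}\cap V_{wt})/V_w\big).
\]
Otherwise the left hand side is zero.
\item\label{Bd} For $U\subseteq W$, we have $\bigcap_{u\in U}\Delta_u=\Delta_w$ if and only if $\bigcap_{u\in U}V_u=V_w$ for every $s\in S$.
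\end{enumerate}
\end{thmx}

Part \eqref{Bc} gives the socle of the cokernel of any inclusion of Verma modules. Part \eqref{Bd} turns every instance of \cite[Question~A]{KMM2}, on joins and intersections, into explicit linear algebra. In simply laced types, the sum of the $V_w$ over all $s$ is one of the two-sided ideals of $\Pi$ introduced in \cite{IR,BIRS}.

Singular blocks reduce to the principal one. The following was proved in type $A$ in \cite{KMM1}.

\begin{thmx}\label{thmC}
Let $\lambda$ be an integral weight with $\lambda+\rho$ dominant and with dot-stabilizer $W_J$. Let $x\neq w_0$ be longest in $xW_J$, and let $w$ be shortest in $wW_J$. Then
\[
\Ext^1(L(x\cdot\lambda),\Delta(w\cdot\lambda))\cong\Ext^1(L_x,\Delta_w).
\]
\end{thmx}

Soergel's equivalences \cite{So} and the K\"unneth formula now give $\Ext^1(L,\Delta)$ for every Verma module $\Delta$ and every simple module $L$ that is not antidominant, for arbitrary weights and semisimple $\mathfrak g$. We do not treat antidominant $L$ in singular blocks.

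The general rule also accounts for the bounds $1,2,3,4,6$ found case by case in \cite{KMM2}, and settles the two conjectures on socles made there.

\begin{corx}\label{corD}
\leavevmode
\begin{enumerate}[(a)]
\item\label{Da} Let $\mathfrak g$ be simply laced and $t\in S$. The maximum of $\dim\Ext^1(L_x,\Delta_w)$, over all $w\in W$ and all $x\in\jc$ of colour $t$, is the coefficient of $\alpha_t$ in the highest root.
\item\label{Db} The description of socles in type $B$ conjectured in \cite[Subsection~5.3]{KMM2} is correct.
\item\label{Dc} In each of the types $E_6$, $E_7$ and $E_8$, there is a join-irreducible $w$ such that $\Delta_e/\Delta_w$ has non-simple socle. This disproves the conjecture in \cite[Subsection~5.6]{KMM2}.
\end{enumerate}
\end{corx}

Two earlier results are essential for our proofs. One is a semisimplicity criterion for Harish-Chandra bimodules due to Losev \cite{Lo}. The other is the work of Baumann and Kamnitzer \cite{BK}, who connected reflection functors for $\Pi$ with Lusztig's maps; Proposition~\ref{prop:moves} is a graded version of their result for rigid modules. There are also two known hints that $\Pi$ should appear, although we use neither. The cell $\jc w_0$ acts through zigzag algebras, which are quadratic duals of preprojective algebras \cite{KMMZ}, and subregular $W$-algebras deform Kleinian singularities \cite{Pr}. The construction of Verma modules from $\Pi$ in \cite{GLS} is a different one.

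Section~\ref{s:prelim} collects preliminaries. In Section~\ref{s:model} we construct the $\Pi$-modules $V_w$, and in Section~\ref{s:socle} we show that they detect socles. Theorems~\ref{thmA} and~\ref{thmC} are proved in Section~\ref{s:moves}. Section~\ref{s:types} treats the individual types.

\section{Preliminaries}\label{s:prelim}

\subsection{Graded category $\cO$}

We use the Koszul grading of $\cO_0$ from \cite{BGS}. The tops of $L_x$, $P_x$ and $\Delta_e$ lie in degree $0$, and $\langle -k\rangle$ raises degrees by $k$. All $\Hom$ and $\Ext$ spaces are taken in the ungraded category and carry the induced grading. We write $\grdim X=\sum_k(\dim X_k)v^k$. With $\mu$ the symmetrized Kazhdan--Lusztig function, the number $\mu(x,y)$ is the dimension of $\Ext^1(L_x,L_y)$, and also of the degree one part of $\Hom(P_y,P_x)$.

For $r\in S$, let $\theta_r$ be the graded wall-crossing functor. It is exact and self-adjoint, and the adjunction morphisms $\eta\colon\mathrm{Id}\to\theta_r$ and $\varepsilon\colon\theta_r\to\mathrm{Id}$ have degree one. We use the following standard facts, see \cite[Chapters~7 and~8]{Hu} and \cite{St}.
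\begin{enumerate}[(T1)]
\item We have $\theta_rL_x=0$ if and only if $xr>x$. For every $M$, the functor $\theta_r$ kills the kernel of $\eta_M$ and the cokernel of $\varepsilon_M$.
\item If $xr>x$, then $\theta_rP_x\cong\bigoplus_{y:\,yr<y}P_y^{\oplus\mu(x,y)}$.
\item If $wr>w$, then $0\to\Delta_w\xrightarrow{\eta}\theta_r\Delta_w\xrightarrow{\varepsilon}\Delta_w$ is exact, and the image of $\varepsilon$ is $\Delta_{wr}$.
\end{enumerate}
In particular, for $wt<w$, every composition factor $L_y$ of $\Delta_{wt}/\Delta_w$ has $yt>y$. For $sw<w$, the module $\Delta_{sw}/\Delta_w$ is a parabolic Verma module, so each of its composition factors $L_y$ has $sy>y$.

The next lemma contains \eqref{eq:extsoc}.

\begin{lemma}\label{lem:extsoc}
Let $\lambda$ be integral with $\lambda+\rho$ dominant, and let $M\subseteq\Delta(\lambda)$. If $L$ is a simple module in the same block and is not antidominant, then $\Ext^1(L,M)\cong\Hom(L,\Delta(\lambda)/M)$.
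\end{lemma}

\begin{proof}
The module $\Delta(\lambda)$ embeds into the indecomposable projective-injective module, and the cokernel has a Verma flag. Verma modules have antidominant socles. Hence $\Hom(L,\Delta(\lambda))$ and $\Ext^1(L,\Delta(\lambda))$ vanish, and the long exact sequence gives the claim.
\end{proof}

\begin{proposition}[{\cite[Propositions~2.3 and~2.6]{KMM2}}]\label{prop:kmm}
If $L_x$ is a submodule of $\Delta_e/\Delta_w$, then $x\in\jc$. Moreover, the left ascent of $x$ is a left descent of $w$, and the right ascent of $x$ is a right descent of $w$.
\end{proposition}

\subsection{The graphs $\Gamma_s$}\label{ss:graphs}

Under $u\mapsto uw_0$, the graph $\Gamma_s$ is the tree of elements with a unique reduced word beginning with $s$, each element being joined to its one-letter extensions. Listing these words gives the following, compare \cite{Lu1,KMMZ}. In type $B_{n+1}$, the generators $s_0,\dots,s_n$ are numbered so that $s_0s_1$ has order $4$.
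\[
\begin{array}{c|ccccc}
W & A,D,E & B_{n+1},\ s\neq s_0 & B_{n+1},\ s=s_0 & F_4 & G_2\\ \hline
\Gamma_s & \text{type of } W & A_{2n+1} & D_{n+2} & E_6 & A_5
\end{array}
\]
In each case $\Gamma_s$ has Coxeter number $h$. Joined vertices have different colours.

Let $\widetilde W$ be the Weyl group of $\Gamma_s$. Unfolding defines a homomorphism $w\mapsto\tilde w$ from $W$ to $\widetilde W$, which sends reduced words to reduced words and $w_0$ to the longest element. Indeed, in types $B$ and $F$ the colour classes are the orbits of a diagram involution, and this is the usual folding. In type $G_2$ they form the bipartition of $A_5$, and $w_0$ unfolds to the cube of a bipartite Coxeter element.

We write $x\sim y$ if $x$ and $y$ are joined.

\begin{lemma}\label{lem:theta}
Let $x\in\Gamma_s$ have colour $r$. Then $\mu(x,y)=1$ for all $y\sim x$. The module $\theta_rP_x$ is isomorphic to $\bigoplus_{y\sim x}P_y$, with one extra summand $P_{w_0}$ if $x=sw_0$.
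\end{lemma}

\begin{proof}
Let $P_y$ occur in (T2). Then $y$ lies above $x$ in the right order. So either $y=w_0$, or $y$ is a vertex of $\Gamma_s$ whose colour is not $r$. For any such $y$, the longer of $x,y$ has a right descent which the shorter one lacks. By \cite[(2.3.f)]{KL}, we have $\mu(x,y)\neq0$ exactly when $x\inv y\in S$, and then $\mu(x,y)=1$. For $y=w_0$, this condition means that $x=sw_0$.
\end{proof}

\subsection{Preprojective algebras}\label{ss:pi}

Let $\Gamma$ be a simply laced Dynkin diagram. Its preprojective algebra $\Pi$ has an arrow $a_{yx}\colon x\to y$ of degree one whenever $x\sim y$, and a relation $\sum_{y\sim x}a_{xy}a_{yx}=0$ at each vertex $x$. The usual signs can be omitted because $\Gamma$ is bipartite. All modules are finite dimensional. We put $M(x)=1_xM$ and write $\sS_x$ for the simple module at $x$. The arrows at $x$ form a complex
\begin{equation}\label{eq:mesh}
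M(x)\xrightarrow{\ \out_x\ }\bigoplus_{y\sim x}M(y)\xrightarrow{\ \inn_x\ }M(x).
\end{equation}
The kernel of $\out_x$ is $\soc_xM=\Hom(\sS_x,M)$, and the middle cohomology is $\Ext^1(\sS_x,M)$.

The algebra $\Pi$ is self-injective. The injective envelope of $\sS_x$ is $\Pi1_{\nu(x)}$, where $\nu$ is the diagram involution given by the longest element. Its socle lies $h-2$ degrees above its top, where $h$ is the Coxeter number \cite{BBK}.

We view dimension vectors as elements of the root lattice, and write $(M,N)$ for their product under the Cartan form. By \cite[Lemma~1]{CB},
\begin{equation}\label{eq:CB}
(M,N)=\dim\Hom(M,N)+\dim\Hom(N,M)-\dim\Ext^1(M,N).
\end{equation}

The \emph{reflection functor} $\Sigma_x$, denoted $\Sigma_x^*$ in \cite{BK}, replaces $M(x)$ by the cokernel of $\out_x$. The new map $\inn_x$ is the projection. The new map $\out_x$ is induced by the composite $\out_x\circ\inn_x$ of the old maps. For graded $M$, we grade the cokernel so that the projection has degree one. The following properties are in \cite[Section~2]{BK} or are immediate from the definition.
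\begin{enumerate}[(R1)]
\item The functor $\Sigma_x$ is right exact and kills $\sS_x$. By the snake lemma, it preserves a short exact sequence $0\to M'\to M\to M''\to0$ if $\soc_xM''=0$.
\item There is a natural map $\Sigma_xM\to M$, induced by $\inn_x$ at $x$ and equal to the identity elsewhere. Its kernel is the middle cohomology of \eqref{eq:mesh}.
\item On modules with $\soc_xM=0$, the functor $\Sigma_x$ is fully faithful and acts on dimension vectors by the simple reflection at $x$.
\item If $i\neq j$ are not joined, then $\Sigma_i$ commutes with $\Sigma_j$ and does not change $\soc_j$. If $i\sim j$, then $\Sigma_i\Sigma_j\Sigma_iM\cong\Sigma_j\Sigma_i\Sigma_jM$, by an isomorphism which is the identity away from $i$ and $j$.
\end{enumerate}
The last isomorphism respects gradings. Indeed, the first module has no $\sS_i$ in its top and the second has no $\sS_j$. So both are generated by their components away from $i$ and $j$.

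A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. The first part of the next lemma is a well-known argument of Mukai.

\begin{lemma}\label{lem:rigid}
Let $M$ be rigid.
\begin{enumerate}[(a)]
\item If $0\to X\to M\to Y\to0$ is exact and $\Hom(X,Y)=0$, then $X$ and $Y$ are rigid.
\item The module $\Sigma_xM$ is rigid for every $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every endomorphism of $M$ preserves $X$. This gives an exact sequence
\[
0\to\Hom(Y,X)\to\End M\to\End X\oplus\End Y\to\Ext^1(Y,X).
\]
By \eqref{eq:CB}, we obtain $\dim\End M\geq\dim\End X+\dim\End Y+(X,Y)$. Using \eqref{eq:CB} again,
\[
0=2\dim\End M-(M,M)\geq\dim\Ext^1(X,X)+\dim\Ext^1(Y,Y).
\]

(b) The module $N=M/\soc_xM$ has $\soc_xN=0$, since $\sS_x$ has no self-extensions. It is rigid by (a), and $\Sigma_xM=\Sigma_xN$ by (R1). By (R3), the functor $\Sigma_x$ preserves both $\dim\End N$ and $(N,N)$. Now apply \eqref{eq:CB}.
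\end{proof}

\section{Verma modules and preprojective algebras}\label{s:model}

From now on, fix $s\in S$. Put $\Gamma=\Gamma_s$ and $o=sw_0\in\Gamma$, and let $\Pi$ be the preprojective algebra of $\Gamma$. Consider the exact functors
\[
\Phi_y=\Hom(P_y,-)\quad(y\in W),\qquad \Phi=\bigoplus_{x\in\Gamma}\Phi_x .
\]
Thus $V_w=\Phi(\Delta_w)$.

\subsection{Wall-crossing and the preprojective relations}

\begin{proposition}\label{prop:mesh}
There are natural transformations $a_{yx}\colon\Phi_x\to\Phi_y$ of degree one, for $x\sim y$, with the following properties.
\begin{enumerate}[(a)]
\item They make $\Phi(M)$ a $\Pi$-module for every subquotient $M$ of $\Delta_e$.
\item Let $wr>w$ and $\col(x)=r$. Then $\Ext^1(\sS_x,V_w)=0$. The space $\soc_xV_w$ is zero if $x\neq o$. If $x=o$, it is one-dimensional and lies in degree $\ell(w_0)-1$.
\item Let $wr>w$. If $\col(x)=r$, then $V_{wr}(x)$ is the image of the map $\inn_x$ of $V_w$. Otherwise $V_{wr}(x)=V_w(x)$.
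\end{enumerate}
\end{proposition}

\begin{proof}
Let $x\in\Gamma$ have colour $r$. Apply $\Phi_x$ to $\mathrm{Id}\xrightarrow{\eta}\theta_r\xrightarrow{\varepsilon}\mathrm{Id}$. By self-adjointness and Lemma~\ref{lem:theta}, we obtain natural transformations of degree one
\begin{equation}\label{eq:wall}
\Phi_x\xrightarrow{\ f\ }\bigoplus_{y\sim x}\Phi_y\oplus\Phi_{w_0}\xrightarrow{\ g\ }\Phi_x,
\end{equation}
where $\Phi_{w_0}$ is present only for $x=o$. For $y\sim x$, denote the components by $f_{yx}\colon\Phi_x\to\Phi_y$ and $g_{xy}\colon\Phi_y\to\Phi_x$.

We claim that these components are non-zero. Let $M$ be the non-split extension with top $L_x$ and socle $L_y$. Since $\theta_rL_y\neq0$, the map $\eta_M$ is injective by (T1). Hence $f_{yx}$ is non-zero on $M$. Likewise, $\varepsilon$ is surjective on the non-split extension with top $L_y$ and socle $L_x$, so $g_{xy}\neq0$.

By the Yoneda lemma, the transformations $\Phi_y\to\Phi_x$ of degree one form a space of dimension $\mu(x,y)=1$. Therefore $g_{xy}=\lambda_{xy}f_{xy}$ with $\lambda_{xy}\in\mathbb C^\times$. As $\Gamma$ is a tree, we can choose $\gamma_x\in\mathbb C^\times$ such that $\gamma_x\lambda_{xy}=\gamma_y\lambda_{yx}$ for every edge. Let $\kappa_{xy}=\kappa_{yx}$ be a square root of this common value, and put $a_{yx}=\kappa_{xy}f_{yx}$. Then $a_{xy}=\gamma_x\kappa_{xy}\inv g_{xy}$. So, after rescaling the terms, the maps $\out_x$ and $\inn_x$ become the maps of \eqref{eq:wall} with $\Phi_{w_0}$ deleted.

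Now evaluate \eqref{eq:wall} at $\Delta_w$, where $wr>w$. By (T3), the map $f$ is injective, $\ker g=\operatorname{im}f$, and $\operatorname{im}g=\Phi_x(\Delta_{wr})$. For $x\neq o$, this says that \eqref{eq:mesh} is a complex for $V_w$, exact at its first two terms, and that $\inn_x$ has image $V_{wr}(x)$.

Let $x=o$. The space $\Phi_{w_0}(\Delta_w)$ is a line in degree $\ell(w_0)$. It is killed by $g$, because any map $P_{w_0}\to\Delta_w$ has its image in the socle $L_{w_0}$. Deleting this line therefore leaves a complex which is still exact in the middle, and whose second map has the same image. Its first map now has the one-dimensional kernel $f\inv(\Phi_{w_0}(\Delta_w))$, in degree $\ell(w_0)-1$.

Taking $w=e$ gives the preprojective relations on $V_e$. They pass to subquotients by naturality, which proves (a). We have also proved (b) and the first half of (c). For the second half, recall that every composition factor $L_y$ of $\Delta_w/\Delta_{wr}$ has $yr>y$.
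\end{proof}

\begin{corollary}\label{cor:nosoc}
If $wr>w$ and $\col(x)=r$, then $\soc_x(V_e/V_w)=0$.
\end{corollary}

\begin{proof}
Consider the exact sequence
\[
0\to\soc_xV_w\to\soc_xV_e\to\soc_x(V_e/V_w)\to\Ext^1(\sS_x,V_w).
\]
By Proposition~\ref{prop:mesh}(b), the first two terms have equal dimension and the last one is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}\eqref{Ba}, \eqref{Bb} and \eqref{Bd}}

Proposition~\ref{prop:mesh}(b) applies to $w=e$ and all $r$. It shows that $V_e$ is injective, with socle $\sS_o$ in degree $\ell(w_0)-1$. Hence $V_e\cong\Pi1_{\nu(o)}$, with top in degree $\ell(w_0)-h+1$. Among the $L_x$ with $x$ in a given right cell, the one that occurs in $\Delta_e$ in the lowest degree is indexed by the Duflo element, see \cite[Subsection~2.3]{KMM2}. So $d=\nu(o)$, which proves \eqref{Ba}.

We prove \eqref{Bb} by induction on the length, the case $w=e$ being \eqref{Ba}. Let $\mathbf w$ be a reduced word for $w$, and let $wr>w$. We identify a path from $d$ with its colour word when speaking of subwords. A path that ends in a colour other than $r$ is a subword of $\mathbf wr$ exactly when it is a subword of $\mathbf w$. A path that ends in the colour $r$ fails to be a subword of $\mathbf wr$ exactly when it extends, by one arrow, a path which is not a subword of $\mathbf w$. These two statements match the two cases of Proposition~\ref{prop:mesh}(c).

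For \eqref{Bd}, let $M\subseteq\Delta_e$ be a submodule with $M\not\subseteq\Delta_w$. By Proposition~\ref{prop:kmm}, the module $(M+\Delta_w)/\Delta_w$ contains some $L_x$ with $x\in\jc$. Thus $M\subseteq\Delta_w$ holds if and only if $\Phi(M)\subseteq V_w$ for every $s$. Apply this to $M=\bigcap_{u\in U}\Delta_u$, noting that $\Phi$ commutes with intersections. Then apply it to the inclusions $\Delta_w\subseteq\Delta_u$, for $u\in U$. \qed

\begin{remark}
Part \eqref{Ba} says that the Kazhdan--Lusztig polynomial $p_{e,x}$, in the normalization of \cite{KMM2}, equals $v^{\ell(w_0)-h+1}\grdim 1_x\Pi1_d$. This gives a uniform meaning to the formulae and tables in \cite[Section~5 and Appendix]{KMM2}.
\end{remark}

\section{Socles}\label{s:socle}

The functor $\Phi$ ignores the composition factors outside $\Gamma$. A vector killed by all arrows of $\Pi$ could therefore, in principle, generate a submodule that is not simple. In this section we exclude this.

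\subsection{A semisimplicity statement}

Let $\mathbb O$ be a nilpotent orbit. Write $\mathrm{HC}_{\overline{\mathbb O}}$ and $\mathrm{HC}_{\partial\mathbb O}$ for the categories of Harish-Chandra $U(\mathfrak g)$-bimodules with associated variety contained in $\overline{\mathbb O}$ and in $\overline{\mathbb O}\setminus\mathbb O$, respectively.

\begin{theorem}[{\cite[Corollary~1.3.2]{Lo}}]\label{thm:losev}
If the left and the right annihilator of $X\in\mathrm{HC}_{\overline{\mathbb O}}$ are primitive ideals, then $X$ is semisimple in the Serre quotient $\mathrm{HC}_{\overline{\mathbb O}}/\mathrm{HC}_{\partial\mathbb O}$.
\end{theorem}

We recall some classical facts from \cite{BG} and \cite{Ja}. Put $U_0=U(\mathfrak g)/\Ann\Delta_e$. The functor $-\otimes_{U_0}\Delta_e$ identifies the subquotients of the bimodule $U_0$ with those of $\Delta_e$. In particular, $J\mapsto J\Delta_e$ is a bijection from two-sided ideals to submodules. The simple bimodule $X_y$ that corresponds to $L_y$ has left annihilator $\Ann L_y$ and right annihilator $\Ann L_{y\inv}$.

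For $r\in S$, the ideal $J_r$ with $J_r\Delta_e=\Delta_r$ is primitive. It kills $L_y$ if and only if $yr>y$, and it equals $\Ann L_y$ if moreover $y\in\jc$. For $y\in\jc$, the associated variety of $X_y$ and of $U_0/J_r$ is the closure of the subregular orbit.

\begin{proposition}\label{prop:ss}
Let $N$ be a submodule of $\Delta_e/\Delta_w$, and let $t\in S$. Suppose that every composition factor $L_y$ of $N$ satisfies $sy>y$ and $yt>y$. Then $N/\soc N$ has no composition factor indexed by an element of $\jc$.
\end{proposition}

\begin{proof}
The ideal $J_r$ does not kill the simple top $L_r$ of $\Delta_r$. Hence $J_r\Delta_r=\Delta_r$, that is, $J_r^2=J_r$.

We may assume that $N\neq0$. Let $X$ be the corresponding bimodule. Its composition factors are killed by $J_t$ on the left and by $J_s$ on the right. As both ideals are idempotent, $J_tX=0=XJ_s$. By Proposition~\ref{prop:kmm}, the socle of $X$ is a non-empty sum of bimodules $X_y$ with $y\in\jc$. These have left annihilator $J_t$ and right annihilator $J_s$. So the annihilators of $X$ are exactly $J_t$ and $J_s$, and Theorem~\ref{thm:losev} applies, with $\mathbb O$ subregular.

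Choose a subbimodule $X'\subseteq X$ whose image in the Serre quotient is a complement to that of $\soc X$. Then $X'\cap\soc X$ lies in $\mathrm{HC}_{\partial\mathbb O}$. No $X_y$ with $y\in\jc$ lies in this subcategory, so $X'\cap\soc X=0$. Thus $X'=0$. Therefore $X/\soc X$ lies in $\mathrm{HC}_{\partial\mathbb O}$, which gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}\eqref{Bc}}

By Proposition~\ref{prop:kmm}, we may assume that $sw<w$ and $wt<w$. The same proposition shows that $L_x$ embeds neither into $\Delta_e/\Delta_{sw}$ nor into $\Delta_e/\Delta_{wt}$. So every map $L_x\to\Delta_u/\Delta_w$ lands in
\[
N=(\Delta_u\cap\Delta_{sw}\cap\Delta_{wt})/\Delta_w .
\]
The module $N$ satisfies the hypothesis of Proposition~\ref{prop:ss}. Hence $\Hom(L_x,N)=\Hom(P_x,N)$, and this is the required formula. \qed

\subsection{A family of rigid modules}

For $sw<w$, put
\[
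K_w=V_{sw}/V_w=\Phi(\Delta_{sw}/\Delta_w).
\]
For $r\in S$, let $\Sigma_r$ be the product of the commuting functors $\Sigma_x$ with $\col(x)=r$.

\begin{proposition}\label{prop:K}
Let $sw<w$.
\begin{enumerate}[(a)]
\item For every $x\in\Gamma$, we have $\Hom(L_x,\Delta_e/\Delta_w)\cong\soc_xK_w$ as graded spaces.
\item If $wr>w$, then $\soc_xK_w=0$ for all $x$ of colour $r$. Moreover, $swr<wr$ and $K_{wr}\cong\Sigma_rK_w$.
\item We have $K_s\cong\sS_d$ in degree $\ell(w_0)-h+1$, and $K_{w_0}\cong\sS_o$ in degree $\ell(w_0)-1$. The module $K_w$ is rigid, and its dimension vector is the root $-\tilde w\inv(\alpha_d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $t=\col(x)$. If $wt>w$, both sides vanish by Proposition~\ref{prop:kmm} and Corollary~\ref{cor:nosoc}. Let $wt<w$. A copy of $L_x$ in $\Delta_e/\Delta_w$ lies in $\Delta_{sw}/\Delta_w$, and so gives a copy of $\sS_x$ in $K_w$. Conversely, Corollary~\ref{cor:nosoc} shows that $\soc_xK_w$ maps to zero in $V_e/V_{wt}$. Hence
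\[
\Hom(L_x,\Delta_e/\Delta_w)\ \subseteq\ \soc_xK_w\ \subseteq\ 1_x\big((V_{sw}\cap V_{wt})/V_w\big).
\]
The outer terms agree by Theorem~\ref{thmB}\eqref{Bc}.

(b) The first claim follows from Corollary~\ref{cor:nosoc}. Comparing lengths gives $\ell(swr)=\ell(w)$, so $sw<swr<wr$. By (R2) and Proposition~\ref{prop:mesh}, the natural maps to $V_w$ and $V_{sw}$ give isomorphisms $\Sigma_rV_w\cong V_{wr}$ and $\Sigma_rV_{sw}\cong V_{swr}$. They are compatible with the inclusions. By right exactness, $\Sigma_rK_w\cong K_{wr}$.

(c) The element $d$ is an involution, so it has colour $s$. The description of $K_s$ now follows from Theorem~\ref{thmB}\eqref{Ba} and \eqref{Bb}. That of $K_{w_0}$ follows from $\Delta_{sw_0}/\Delta_{w_0}\cong L_o\langle1-\ell(w_0)\rangle$. For a reduced word $w=sr_1\cdots r_m$, part (b) gives $K_w\cong\Sigma_{r_m}\cdots\Sigma_{r_1}K_s$. The remaining claims follow from Lemma~\ref{lem:rigid} and (R3).
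\end{proof}

\section{Braid moves}\label{s:moves}

\subsection{Graded Lusztig data}

Let $M$ be a graded $\Pi$-module, and let $(i_1,\dots,i_N)$ be a word in the vertices of $\Gamma$. The \emph{labelling defined by $M$} gives the $k$-th letter the label
\[
\grdim\soc_{i_k}\big(\Sigma_{i_{k-1}}\cdots\Sigma_{i_1}M\big).
\]
In particular, the first label is $\grdim\soc_{i_1}M$.

\begin{proposition}\label{prop:moves}
Let $M$ be a graded rigid module. If two words differ by a commutation or by a braid move, then their labellings defined by $M$ differ by $\mathrm{(M1)}$ or by $\mathrm{(M2)}$, respectively. In the second case, $a\geq c$ or $a\leq c$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rigid}(b), we may assume that the move takes place at the beginning of the word. By (R4) and the remark after it, the later labels do not change, and the case of a commutation is clear. It remains to compare the words $(i,j,i)$ and $(j,i,j)$, where $i\sim j$.

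Let $X_i$ be the two-dimensional module with socle $\sS_i$ and top $\sS_j$, and define $X_j$ symmetrically. Up to shifts, we have
\[
\Sigma_i\sS_j\cong X_i,\qquad \Sigma_iX_i\cong X_i,\qquad \Sigma_iX_j\cong\sS_j,
\]
and the same with $i$ and $j$ exchanged.

Let $M'$ be the largest submodule of $M$ supported on $\{i,j\}$, and put $M''=M/M'$. Then $M''$ has no non-zero submodule supported on $\{i,j\}$. In particular, $\soc_iM''=0$, and $M'$ is rigid by Lemma~\ref{lem:rigid}(a). Using (R3), we obtain successively
\begin{align*}
\soc_j\Sigma_iM''&\cong\Hom(\Sigma_iX_j,\Sigma_iM'')\cong\Hom(X_j,M'')=0,\\
\soc_i\Sigma_j\Sigma_iM''&\cong\Hom(\Sigma_j\Sigma_i\sS_j,\Sigma_j\Sigma_iM'')\cong\Hom(\sS_j,M'')=0.
\end{align*}
By (R1), the sequence $0\to M'\to M\to M''\to0$ stays exact after applying $\Sigma_i$ and then $\Sigma_j$. Hence $M$ and $M'$ define the same labelling of $(i,j,i)$. By symmetry, the same holds for $(j,i,j)$.

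The module $M'$ is a module over the preprojective algebra of type $A_2$. It is thus a direct sum of shifts of $\sS_i$, $\sS_j$, $X_i$ and $X_j$. With their socles placed in degree $0$, these modules define the following labellings.
\[
\begin{array}{c|cccc}
 & \sS_i & \sS_j & X_i & X_j\\ \hline
(i,j,i) & (1,0,0) & (0,0,v) & (1,0,1) & (0,1,0)\\
(j,i,j) & (0,0,v) & (1,0,0) & (0,1,0) & (1,0,1)
\end{array}
\]
Let $p,q,f,g$ be their graded multiplicities in $M'$, in this order. The two labellings are
\[
(a,b,c)=(p+f,\ g,\ f+vq)\qquad\text{and}\qquad(q+g,\ f,\ g+vp).
\]
Since $M'$ is rigid and $\Ext^1(\sS_i,\sS_j)\neq0$, one of $p,q$ is zero. If $q=0$, then $a-c=p$, and we get the first case of (M2). If $p=0$, then $c-a=vq$, and we get the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

The case $sw>w$ follows from \eqref{eq:extsoc} and Proposition~\ref{prop:kmm}. Let $sw<w$. We claim that the labelling of an initial word for $(s,w)$ is the one defined by $K_w$.

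Let $r_1\cdots r_k$ be the chosen reduced word for $w\inv w_0$. Then
\[
w<wr_1<\dots<wr_1\cdots r_k=w_0 .
\]
By Proposition~\ref{prop:K}(b) and (R4), all letters that come from $r_1,\dots,r_k$ receive the label $0$. After these letters, the module has become $K_{w_0}$, which is $\sS_o$ in degree $\ell(w_0)-1$. Next come the vertices of colour $s^*$. Those other than $o$ are not joined to $o$, so they receive the label $0$ and do not change the module. The letter $o$ receives the label $v^{\ell(w_0)-1}$, and $\Sigma_o$ kills the module. All later labels are $0$, and the claim follows.

The module $K_w$ is rigid. By Proposition~\ref{prop:moves}, every sequence of moves can be carried out and leads to the labelling defined by $K_w$. A word beginning with $x$ can be reached, since any two reduced words for the longest element are connected by commutations and braid moves. Its first label is $\grdim\soc_xK_w$. Now apply Proposition~\ref{prop:K}(a) and \eqref{eq:extsoc}. \qed

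\subsection{Proof of Theorem~\ref{thmC}}

Let $T$ be the translation from $\cO_0$ to the block of $\lambda$, and let $T'$ be its biadjoint. Put $M=\Delta_e/\Delta_w$, so that $TM=\Delta(\lambda)/\Delta(w\cdot\lambda)$. Recall that $TL_y=L(y\cdot\lambda)$ if $y$ is longest in $yW_J$, and $TL_y=0$ otherwise. By Lemma~\ref{lem:extsoc}, it suffices to show that $\soc TM=T\soc M$.

Let $P$ be a projective generator of the block of $\lambda$, and put $Q=T'P$. Then $\Hom(P,TM)=\Hom(Q,M)$. Let $C$ be the coinvariant algebra of $W$, and $C^J$ its subalgebra of $W_J$-invariants. By \cite{So}, the combinatorial functor is fully faithful on projectives and turns $T'$ into $C\otimes_{C^J}-$. Since $C$ is free over $C^J$, we get
\[
\End(Q)\cong C\otimes_{C^J}\End(P).
\]
Here $C$ acts through the centre of $U(\mathfrak g)$, which acts on $M$ by scalars. Therefore $\Hom(Q,M)$ has the same submodules over $\End(P)$ as over $\End(Q)$.

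Let $Z$ be a simple such submodule. It generates a submodule $N\subseteq M$ with $\Hom(Q,N)=Z$. Choose a simple submodule $L_y\subseteq N$. By Proposition~\ref{prop:kmm}, the only right ascent of $y$ is a right descent of $w$, and so does not lie in $J$. Hence $y$ is longest in $yW_J$, and $\Hom(Q,L_y)\neq0$. It follows that $Z=\Hom(Q,L_y)$. This proves $\soc TM\subseteq T\soc M$. The opposite inclusion is clear. \qed

\section{The individual types}\label{s:types}

\subsection{Simply laced types}

We prove Corollary~\ref{corD}\eqref{Da}. Identify the vertices of each $\Gamma_s$ with $S$ by their colours. By Proposition~\ref{prop:K}, the dimension of $\Ext^1(L_x,\Delta_w)$ is at most $\dim K_w(t)$. This is the coefficient of $\alpha_t$ in a root, which gives the upper bound.

Let $S=S^0\sqcup S^1$ be the bipartition with $t\in S^0$. Let $c_i$ be the product of the elements of $S^i$, with indices taken modulo $2$. Then $c_0c_1\cdots c_{h-1}$ is a reduced word for $w_0$. So the highest root equals $c_0\cdots c_{k-1}(\alpha_s)$ for some $k<h$ and some $s\in S^k$. For $w=sc_{k-1}\cdots c_0$, the dimension vector of $K_w$ is the highest root.

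Suppose that the arrows ending in $S^i$ act as zero on a module. After reflecting at all vertices of $S^i$, the arrows starting in $S^i$ act as zero. These are the arrows ending in $S^{i-1}$. Starting from the simple module $K_s$, we conclude that the arrows starting in $S^0$ act as zero on $K_w$. Thus $\soc_tK_w=K_w(t)$, and the bound is attained. \qed

\subsection{Types $B$, $F$ and $G$}

These types reduce to the simply laced ones.

\begin{corollary}\label{cor:unfold}
Let $x\in\Gamma_s$. Let $\tilde x$ be the element of the penultimate cell of $\widetilde W$ whose left ascent is the reflection at $d$ and whose right ascent is the reflection at $x$. Then, for all $w\in W$, we have
\[
\Ext^1(L_x,\Delta_w)\cong\Ext^1(L_{\tilde x},\Delta_{\tilde w})
\]
up to a shift of grading. The right hand side is taken for the Lie algebra with Dynkin diagram $\Gamma_s$.
\end{corollary}

\begin{proof}
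The vertex $d$ has colour $s$, so it is a left descent of $\tilde w$ exactly when $sw<w$. If $sw>w$, both sides vanish. Otherwise, take an initial word for $(s,w)$ in which $o$ comes first in its list. Since $\nu(d)=o$, this is also an initial word for $(d,\tilde w)$, up to multiplying the non-zero label by a power of $v$. Now apply Theorem~\ref{thmA} to both sides.
\end{proof}

Thus type $F_4$ is governed by type $E_6$. Type $G_2$, and type $B$ for $s\neq s_0$, are governed by type $A$, and hence by essential sets \cite{KMM1}.

We turn to Corollary~\ref{corD}\eqref{Db}. Let $W$ be of type $B_{n+1}$, realized by signed permutations of $\{\pm1,\dots,\pm(n+1)\}$. For $1\leq i\leq j\leq n$, two elements of $\jc$ have left ascent $s_i$ and right ascent $s_j$. In \cite{KMM2}, the longer one is called $w_{ij}$ and the shorter one $u_{ij}$.

For $1\leq k\leq n+1-j$, the join-irreducible element $b=b^{ij}_{\times,k}$ of \cite[Subsection~5.3]{KMM2} has $s_i$ as its only left descent and $s_j$ as its only right descent. It satisfies $b(i)=i$ and $b(j+k)=-i-1$. It is shown there that the socle of $\Delta_e/\Delta_b$ is a shift of $L_{w_{ij}}$ or of $L_{u_{ij}}$, and it is conjectured that the former always occurs.

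\begin{proposition}
The socle of $\Delta_e/\Delta_b$ is a shift of $L_{w_{ij}}$.
\end{proposition}

\begin{proof}
For $s=s_i$, the graph $\Gamma$ is a path with vertices $-n,\dots,n$, where $m$ has colour $s_{|m|}$. Orient it so that $o=i$. Then $d=-i$, $w_{ij}=j$ and $u_{ij}=-j$. The group $\widetilde W$ is the full symmetric group of $\{\pm1,\dots,\pm(n+1)\}$, and $\tilde b$ is $b$ viewed as a permutation.

The root $\alpha_d$ corresponds to the pair $\{-i-1,-i\}$. By Proposition~\ref{prop:K}(c), the dimension vector of $K_b$ is the root of the pair $\{-i,j+k\}$. This is the sum of the simple roots at the vertices $-i+1,\dots,j+k-1$. Hence $K_b(-j)=0$ and $\dim K_b(j)=1$. The socle of $\Delta_e/\Delta_b$ is non-zero and can involve only $w_{ij}$ and $u_{ij}$. So the claim follows from Proposition~\ref{prop:K}(a).
\end{proof}

\subsection{Type $E$}

We use the Bourbaki numbering, in which the vertex $2$ is attached to the vertex $4$ of the path $1,3,4,5,6,\dots$. Consider
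\[
w=s_2s_4s_5s_6s_3s_4s_5s_1s_3s_4s_2 .
\]
This element is join-irreducible in type $E_6$, and it is the one case in that type whose socle was left undetermined in \cite[Subsection~5.5]{KMM2}. It remains join-irreducible in types $E_7$ and $E_8$, because a standard parabolic subgroup is a lower ideal of the Bruhat order. The next statement therefore proves Corollary~\ref{corD}\eqref{Dc}.

\begin{proposition}
Let $x\in\jc$ have $s_2$ as both its left and its right ascent, and put $m=\ell(w_0)-h+1$. In types $E_6$, $E_7$ and $E_8$, we have
\[
\soc\Delta_e/\Delta_w\cong L_x\langle-m-4\rangle\oplus L_x\langle-m-6\rangle .
\]
\end{proposition}

\begin{proof}
The only left or right descent of $w$ is $s_2$, so only $L_x$ can occur. By Proposition~\ref{prop:K}, the module $K_w$ is obtained from $\sS_2$, placed in degree $m$, by reflecting at $4,5,6,3,4,5,1,3,4,2$ in turn. At each step $\out_y$ is injective at the vertex $y$ in question. So, if $b_y$ denotes the graded dimension at $y$ divided by $v^m$, the reflection replaces $b_y$ by $v\sum_{z\sim y}b_z-v^2b_y$. Starting from $b_2=1$, we find successively
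\begin{gather*}
b_4=v,\quad b_5=v^2,\quad b_6=v^3,\quad b_3=v^2,\quad b_4=v+v^3,\quad b_5=v^2+v^4,\\
b_1=v^3,\quad b_3=v^2+v^4,\quad b_4=v+v^3+v^5,\quad b_2=v^4+v^6 .
\end{gather*}
Before the last step, the component at $2$ lies in the lowest degree of the module, so $\inn_2=0$. After the last step we therefore have $\out_2=0$. Hence $\soc_2K_w=K_w(2)$, which has graded dimension $v^{m+4}+v^{m+6}$.
\end{proof}

In type $E_6$ we have $m=25$, so the socle lies in degrees $29$ and $31$. This is the second of the two possibilities listed in \cite[Subsection~5.5]{KMM2}.

\end{document}
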